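\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmw}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Aut}{Aut}

\title[Equivariant smoothing by a flow]{Equivariant smoothing of piecewise linear manifolds by a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57Q91, 57R10}

\begin{document}

\begin{abstract}
We give a short proof of Lange's theorem that piecewise linear actions of finite groups on manifolds of dimension at most four can be compatibly smoothed. The smooth structure comes from the orbit space of an explicit flow on the cone over a triangulation.
\end{abstract}
\maketitle

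\section{Introduction}

A \emph{smoothing} of a piecewise linear (PL) manifold is a smooth structure in which the simplices of some PL triangulation are smoothly embedded. Such a structure is also said to be \emph{compatible} with the PL structure. Every smooth manifold arises in this way \cite{Wh40}, and so does every smooth action of a finite group \cite{Il}. In the other direction, smoothings exist up to dimension seven when no group is present (cf. \cite{HM}). For group actions Lange \cite{La} proved the following result.

\begin{thmw}
Suppose that a finite group $G$ acts by PL homeomorphisms on a PL manifold $M$ of dimension $n\leq 4$. Then $M$ has a smoothing in which every element of $G$ is a diffeomorphism.
\end{thmw}

Here $M$ need not be compact. The theorem answers a question of Thurston \cite[p.~208]{Th} for $n=3$ and settles a conjecture of Kwasik and Lee \cite{KL} for $n=4$. Following a suggestion of Thurston, Lange starts on the complement of the codimension two skeleton and extends a smoothing over simplices of decreasing dimension by linearising the actions on their links. He treats dimensions two, three and four in turn. Much of the work goes into altering the smooth structure until certain polyhedral spheres become smooth submanifolds, along which balls can be glued in. This requires covers by product neighbourhoods whose sizes are controlled against each other.

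We give a proof with a single induction step, which is the same in every dimension. We realise the cone $CK$ over a triangulation $K$ as a union of orthants, with one coordinate $x_v$ for each vertex. The region where $x_v$ is large is the product of a ray with the cone over the link of $v$, so it is smooth by induction. We then let every coordinate evolve by the equation $\dot x_v=\xi(x_v)$, where $\xi$ vanishes unless $x_v$ is large. This flow is smooth because it moves only Euclidean factors, and it commutes with all automorphisms of $K$. The space of its non-constant orbits is the required smoothing of $K$. If $K$ is a sphere, linearising the action on this orbit space gives one global chart for $CK$, and the induction continues.

No polyhedral sphere has to be made smooth, and no collars, auxiliary polyhedral metrics or controlled covers are needed. An averaging argument replaces the equivariant subdivisions of bounded thickness in \cite{La}. Beyond the foundations of PL topology we quote three facts, all of which are also used there: Whitehead's approximation theorem, and the uniqueness of smoothings and the linearisability of smooth finite group actions for spheres of dimension at most three. No result of \cite{La} is assumed.

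Several ingredients have precedents. Linearising the actions on links is the strategy of Thurston and Lange. Lemma~\ref{lem:triangulation} and its proof are as in \cite[Prop.~2.1]{La}. Lemma~\ref{lem:cone} is a variant of \cite[Lem.~3.2]{La}, and both use Whitehead's device of interpolating with a PL approximation. The construction closest to ours is Ontaneda's non-equivariant normal smoothing of cube complexes, where right angles make links into smooth hypersurfaces and homotheties into smooth maps \cite[Lem.~1.2 and its Addendum]{On}. His structures are in general not compatible with the given PL structure \cite[Sect.~0, Rem.~7]{On}. A related idea is to smooth dual cells as manifolds with corners (cf. \cite{Da}). The cubical model of the cone is standard (cf. \cite{BP}), and smoothing a polyhedron by projecting along a transverse field goes back to Cairns \cite{Ca} and Whitehead \cite{Wh61}. Our contribution is to ask for product structures only where a coordinate is large and to replace homotheties by the flow above. This yields compatibility and equivariance together.

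\section{Preliminaries}

\subsection{Piecewise linear spaces and cones}\label{sub:pl}

Our references for PL topology are \cite{Hu,RS}. Simplicial complexes are locally finite, and manifolds have no boundary (but see Section~\ref{sub:conclusion}). A \emph{cell} is a compact convex polytope. We freely use the standard fact that, given a locally finite family of cells in a polyhedron, there is a triangulation in which each of them is a union of simplices.

\begin{lem}\label{lem:triangulation}
Every PL action of a finite group $G$ on a polyhedron is simplicial with respect to some triangulation.
\end{lem}
\begin{proof}
Choose a triangulation $T$ such that all elements of $G$ are affine on all of its simplices. Each $gT$ is a triangulation with the same property. The intersections $\bigcap_{g\in G}g\tau_g$ with $\tau_g\in T$ form a cell complex whose cells are permuted affinely by $G$. Take its barycentric subdivision.
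\end{proof}

We regard a simplicial complex $K$ as a family of finite subsets of its vertex set $V$, including the empty set, and write $|K|$ for its polyhedron. The \emph{link} of $\sigma\in K$ is
\[
 \lk\sigma=\{\tau\in K \mid \sigma\cap\tau=\emptyset,\ \sigma\cup\tau\in K\}.
\]
A triangulation of a PL manifold or of a PL sphere is called a \emph{combinatorial manifold} or \emph{sphere}. The complex $\{\emptyset\}$ counts as the sphere of dimension $-1$. In a combinatorial $n$-manifold the link of a simplex with $k\geq1$ vertices is a combinatorial $(n-k)$-sphere.

The \emph{cone} over $K$ is
\[
 CK=\bigl\{x\in[0,\infty)^V \bigm| \{v\mid x_v\neq0\}\in K\bigr\},
\]
with the topology given by the maximum norm $\|\cdot\|$. Euclidean norms are written $|\cdot|$. Isomorphisms of complexes act on cones by permuting coordinates. For $\emptyset\neq\sigma\in K$ and $r>0$ we have the open subset
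\begin{equation}\label{eq:product}
 U_\sigma(r):=\{x\in CK\mid x_v>r\text{ for all }v\in\sigma\}=(r,\infty)^\sigma\times C(\lk\sigma).
\end{equation}
It lies in a finite-dimensional space even if $K$ is infinite.

For $s>0$ put $P_s=\{x\in CK\mid\|x\|=s\}$, and let $\mathbf 1_\sigma$ be the indicator vector of $\sigma$. Sorting the coordinates of a point of $P_s$ expresses it uniquely as a positive convex combination of the points $s\mathbf 1_\sigma$, where $\sigma$ runs through a chain of non-empty simplices. Hence sending the barycentre of $\sigma$ to $s\mathbf 1_\sigma$, and extending affinely over the barycentric subdivision, defines an $\Aut(K)$-equivariant PL homeomorphism $|K|\to P_s$.

\subsection{Piecewise differentiable maps}\label{sub:pd}

A map from a polyhedron to a smooth manifold is \emph{piecewise differentiable} (\emph{PD}) if it is smooth on each simplex of some triangulation. A topological embedding or homeomorphism is a \emph{PD embedding} or \emph{PD homeomorphism} if it is a smooth immersion on each simplex of some triangulation. Thus a smooth structure on a PL manifold is a smoothing when the identity is a PD homeomorphism. In these definitions a locally finite cover by cells may replace the triangulation. It follows that being a smoothing is a local property, and that it passes to open subsets and to products.

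We need Whitehead's approximation theorem, without any group action.

\begin{thm}[{\cite{Wh40}, \cite[Thm.~9.6]{Mu}}]\label{thm:approx}
Let $P$ be a compact polyhedron in a Euclidean space, let $f:P\to\R^m$ be PD and let $\delta>0$. There are a PL map $p:P\to\R^m$ and a triangulation of $P$ on each of whose simplices $p-f$ is smooth and is bounded by $\delta$, together with its first derivative.
\end{thm}

\subsection{Extending PD maps over cones}

The radial extension of a PD map usually fails to be PD at the cone point. The next lemma corrects this.

\begin{lem}\label{lem:cone}
Let $K$ be a finite complex and let $H=\Aut(K)$ act orthogonally on $\R^m$. Let $f:P_s\to\R^m\setminus\{0\}$ be an equivariant PD map such that $f/|f|:P_s\to S^{m-1}$ is a PD homeomorphism. Then $f$ extends to an equivariant PD embedding of $\{x\in CK\mid\|x\|\leq s\}$ with image
\[
 D=\{tf(x)\mid 0\leq t\leq1,\ x\in P_s\}.
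\]
\end{lem}
\begin{proof}
Write the points of $CK$ as $tx$ with $t\geq0$ and $x\in P_s$. By assumption $F(tx)=tf(x)$ is a homeomorphism $CK\to\R^m$. Away from $0$ it is an immersion on the cone over each simplex of some triangulation $T$ of $P_s$. Its differential is constant along rays, so there is a $c>0$ with $|dF(w)|\geq c|w|$ on all these cones.

For $\delta>0$ take $p$ as in Theorem~\ref{thm:approx} and replace it by the average of the maps $h^{-1}\circ p\circ h$, $h\in H$. Now $p$ is PL and equivariant. Since $f$ is equivariant and $H$ acts isometrically on both sides, $u=p-f$ and $du$ are still bounded by $\delta$ on the simplices of a subdivision $T'$ of $T$, on which we may take $p$ to be affine. Fix a smooth function $\chi$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and set
\[
 E(tx)=t\chi(t)\,u(x).
\]
We show that the equivariant map $F+E$ gives the extension if $\delta$ is small.

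Consider the cone over a simplex of $T'$. Some coordinate $x_v$ equals $s$ on the whole simplex, so $t$ is a linear function on this cone. Hence for a tangent vector $w=\dot t\,x+t\,\dot x$ both $|\dot t|$ and $|t\dot x|$ are bounded by a multiple of $|w|$ that depends only on $K$ and $s$. Therefore
\[
 |dE(w)|=\bigl|(t\chi)'\,\dot t\,u(x)+\chi\,du(t\dot x)\bigr|\leq A\delta|w|
\]
with $A$ independent of $\delta$. Choosing $\delta$ with $A\delta\leq c/3$ we obtain
\begin{equation}\label{eq:small}
 |dE(w)|\leq\tfrac13|dF(w)|.
\end{equation}
So $F+E$ is an immersion on this cone. This includes the point $0$, because for $t\leq1/2$ the map is the linear map $tx\mapsto tp(x)$.

Put $\eta=E\circ F^{-1}:\R^m\to\R^m$ and let $z\neq0$. Every point $z'$ sufficiently close to $z$ lies together with $z$ in the image of one of the finitely many closed cones, and satisfies $|\eta(z')-\eta(z)|\leq\frac12|z'-z|$ by \eqref{eq:small}. Applying this along line segments, and using continuity at $0$, we see that $\eta$ is $\frac12$-Lipschitz. By the contraction principle $\mathrm{id}+\eta$ is a homeomorphism of $\R^m$. It is the identity on $f(P_s)$ and outside $D$. Hence $F+E=(\mathrm{id}+\eta)\circ F$ extends $f$ and maps $\{\|x\|\leq s\}$ homeomorphically onto $D$.
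\end{proof}

\subsection{Smooth actions on spheres}

The bound on the dimension enters only through the following known result.

\begin{thm}\label{thm:linear}
Let $\Sigma$ be a PL $n$-sphere, $0\leq n\leq3$, equipped with a smoothing and with a smooth action of a finite group $H$. Then there are an orthogonal action of $H$ on $\R^{n+1}$ and an equivariant diffeomorphism $\Sigma\to S^n$.
\end{thm}

Indeed, $\Sigma$ is diffeomorphic to $S^n$ by the uniqueness of smoothings in these dimensions \cite[Thm.~3.10.9]{Th}. The case $n=0$ is trivial, and for $n=1$ one uses the arc length of an invariant metric. For $n=2$, uniformising an invariant metric makes $H$ act conformally on the round sphere. It then fixes a point of hyperbolic $3$-space, so the action is conjugate to an orthogonal one. The case $n=3$ is due to Dinkelbach and Leeb \cite[Thm.~E]{DL}.

\section{Proof of the main result}

The induction concerns smoothings of cones over spheres.

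\begin{dfn}\label{dfn:system}
An \emph{$n$-system} consists of a number $r>0$ and a smoothing of $CL$ for every combinatorial sphere $L$ of dimension less than $n$, such that
\begin{enumerate}
\item[(a)] every isomorphism $L\to L'$ induces a diffeomorphism $CL\to CL'$;
\item[(b)] for $\emptyset\neq\sigma\in L$ the open subset $U_\sigma(r)=(r,\infty)^\sigma\times C(\lk\sigma)$ of $CL$ carries the product smooth structure.
\end{enumerate}
\end{dfn}

Condition (b) remains true if $r$ is increased. A $0$-system exists, since $C\{\emptyset\}$ is a point. In Sections~\ref{sub:flow}--\ref{sub:spheres} we fix $n\geq0$ and an $n$-system, and we put $s=r+2$.

\subsection{A flow on the cone}\label{sub:flow}

Let $K$ be a combinatorial $n$-manifold. Its links are spheres of dimension less than $n$, so \eqref{eq:product} gives each $U_\sigma(r)\subset CK$ a product smoothing. If $\sigma\subsetneq\tau$, then the smoothing of $U_\sigma(r)$ restricts to that of $U_\tau(r)$. This is condition (b) for the simplex $\tau\setminus\sigma$ of $\lk\sigma$, whose link there is $\lk\tau$. In general $U_\sigma(r)\cap U_\tau(r)$ is either empty or equal to $U_{\sigma\cup\tau}(r)$. We thus obtain a smoothing of the union $\{\|x\|>r\}$ of these sets, and it is $\Aut(K)$-invariant by (a).

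Define a smooth function $\xi:\R\to[0,1)$ by
\[
 \xi(a)=0\quad\text{for }a\leq r+1,\qquad \xi(a)=e^{-1/(a-r-1)}\quad\text{for }a>r+1,
\]
and let $\varphi_t$ be the flow of $\dot a=\xi(a)$. It is defined for all times, fixes every $a\leq r+1$ and has $(r+1,\infty)$ as an orbit. For $x\in CK$ set
\[
 \Phi_t(x)=\bigl(\varphi_t(x_v)\bigr)_{v\in V},\qquad \rho(x)=\sum_{v\in V}\xi(x_v).
\]
The flow $\Phi$ commutes with $\Aut(K)$ and preserves $U=\{\|x\|>r+1\}$. The level set $\Sigma=\rho^{-1}(1/2)\subset U$ is $\Aut(K)$-invariant.

\begin{lem}\label{lem:flow}
The set $\Sigma$ is a smooth hypersurface of $U$, and $(t,z)\mapsto\Phi_t(z)$ is a diffeomorphism $\R\times\Sigma\to U$.
\end{lem}
\begin{proof}
Let $x\in U$ and $\sigma=\{v\mid x_v>r\}$. On the neighbourhood
\[
 (r,\infty)^\sigma\times\{y\in C(\lk\sigma)\mid\|y\|<r+1\}
\]
of $x$, the flow is the product of a smooth flow on the first factor with the identity on the second, and $\rho$ is a smooth function of the first factor alone. So $\Phi$ and $\rho$ are smooth on $U$. Along an orbit in $U$ the function $\rho$ has derivative $\sum_v\xi'(x_v)\xi(x_v)>0$. It tends to $0$ as $t\to-\infty$. As $t\to\infty$ it tends to the number of coordinates exceeding $r+1$, which is at least $1$. Hence $1/2$ is a regular value, and every orbit in $U$ meets $\Sigma$ exactly once and transversally. The map in question is therefore a bijective local diffeomorphism.
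\end{proof}

We denote the inverse diffeomorphism by $(\theta,\pi):U\to\R\times\Sigma$. Under $\Aut(K)$ the function $\theta$ is invariant and the projection $\pi$ is equivariant.

\subsection{Smoothing $n$-manifolds}

\begin{prp}\label{prp:manifold}
The restriction $\pi:P_s\to\Sigma$ is a PD homeomorphism. In particular, $|K|$ has an $\Aut(K)$-invariant smoothing.
\end{prp}
\begin{proof}
As $\varphi_t$ is increasing, we have $\|\Phi_t(z)\|=\varphi_t(\|z\|)$. So the orbit of $z\in\Sigma$ meets $P_s$ exactly once, at a time that depends continuously on $z$. Thus $\pi:P_s\to\Sigma$ is a homeomorphism.

The compact polyhedra $P_s\cap\{x_v=s\}$, $v\in V$, form a locally finite cover of $P_s$. The set $\{x_v=s\}=\{s\}\times C(\lk v)$ is a smooth hypersurface of $U_v(r)$. It is transverse to the flow because $\xi(s)>0$, so $\pi$ restricts to a local diffeomorphism on it. Since the smooth structure of $C(\lk v)$ is a smoothing, $P_s\cap\{x_v=s\}$ is a finite union of cells that are smoothly embedded in this hypersurface. On each of them $\pi$ is a smooth immersion.

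For the last claim, pull back the smooth structure of $\Sigma$ along the equivariant map $|K|\to P_s\to\Sigma$ (cf. Section~\ref{sub:pl}).
\end{proof}

\subsection{Smoothing cones over $n$-spheres}\label{sub:spheres}

\begin{prp}\label{prp:step}
If $n\leq3$, then the given $n$-system extends to an $(n+1)$-system, with $s$ in place of $r$.
\end{prp}
\begin{proof}
Let $K$ be a combinatorial $n$-sphere. By Proposition~\ref{prp:manifold} we can apply Theorem~\ref{thm:linear} to $\Sigma$ and the finite group $\Aut(K)$. We get an orthogonal action on $\R^{n+1}$ and an equivariant diffeomorphism $\psi:\Sigma\to S^n$. By Lemma~\ref{lem:flow} the map
\[
 \Psi:U\to\R^{n+1}\setminus\{0\},\qquad \Psi(x)=e^{\theta(x)}\,\psi(\pi(x)),
\]
is an equivariant diffeomorphism with $\Psi\circ\Phi_t=e^t\Psi$. Its restriction $f$ to $P_s$ is PD, and $f/|f|=\psi\circ\pi|_{P_s}$ is a PD homeomorphism.

Lemma~\ref{lem:cone} extends $f$ to an equivariant PD embedding of $\{\|x\|\leq s\}$ with image $\{tf(x)\mid 0\leq t\leq1,\ x\in P_s\}$. On the other side, $\Psi$ maps $\{\|x\|\geq s\}=\bigcup_{t\geq0}\Phi_t(P_s)$ onto $\{tf(x)\mid t\geq1,\ x\in P_s\}$. The two images are closed, cover $\R^{n+1}$ and intersect in $f(P_s)$. So the two maps together form an equivariant PD homeomorphism $CK\to\R^{n+1}$, which we take as a global chart. This gives an $\Aut(K)$-invariant smoothing of $CK$. On $\{\|x\|>s\}$ the chart equals $\Psi$, so there the smoothing is that of Section~\ref{sub:flow}. In particular, every $U_\sigma(s)$ carries the product structure.

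Do this for one $K$ in each isomorphism class of combinatorial $n$-spheres, and transport the smoothing to the other members of the class. By invariance the result does not depend on the isomorphism used, so (a) holds. Transport preserves (b) because (a) holds for the links.
\end{proof}

\subsection{Conclusion of the proof}\label{sub:conclusion}

\begin{proof}[Proof of the Theorem]
Starting from a $0$-system, Proposition~\ref{prp:step} provides an $n$-system for every $n\leq4$. By Lemma~\ref{lem:triangulation} we can write $M=|K|$ for a combinatorial $n$-manifold $K$ on which $G$ acts by automorphisms. Proposition~\ref{prp:manifold} now gives a $G$-invariant smoothing of $M$.
\end{proof}

The Theorem for a manifold $M$ with boundary follows by smoothing the action of $G\times\Z_2$ on its double. Then $\partial M$ is a smooth hypersurface, being the fixed point set of a smooth involution, and $M$ is a smooth submanifold with boundary.

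\subsection{Higher dimensions}

Lemma~\ref{lem:flow} and Proposition~\ref{prp:manifold} hold for every $n$ for which an $n$-system exists. The induction stops because Theorem~\ref{thm:linear} fails for $S^4$. It cannot be continued by other means, as some PL involutions of $S^5$ are not smoothable (cf. \cite[p.~260]{KL} and \cite{La}).

\end{document}
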